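\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[nameinlink, capitalize]{cleveref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem-plain}{Remark}
\numberwithin{equation}{thm}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{prp}{Proposition}{Propositions}
\crefname{fct}{Fact}{Facts}
\crefname{dfn}{Definition}{Definitions}
\crefname{clm}{Claim}{Claims}
\crefname{setup}{Setup}{Setups}
\crefname{rem}{Remark}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
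\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\wX}{\widetilde X}
\newcommand{\db}{\bar\partial}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HH}{\mathrm H}
\newcommand{\defn}{\coloneqq}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Infinitesimal Torelli in towers of covers]{Bounded Beltrami differentials and the infinitesimal Torelli theorem in towers of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact complex submanifold of a quotient of a bounded symmetric domain or of Teichm\"uller space satisfies the infinitesimal Torelli theorem after a finite \'etale cover.
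The same is true of every Kodaira fibration.
In fact, the theorem holds on all sufficiently deep Galois covers, and the Hodge metrics of these covers are uniformly equivalent to their Weil--Petersson metrics.
As a consequence, an effectively parametrized algebraic family of such submanifolds has a finite \'etale cover whose period map is an immersion.
The main ingredient is a Torelli theorem for bounded Beltrami differentials on an infinite cover.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question whether the periods of a projective manifold detect all of its first order deformations goes back to Griffiths~\cite{Gri68}.
We say that an $n$-dimensional compact K\"ahler manifold $X$ \emph{satisfies infinitesimal Torelli} if the map
\[ \HH^1(X, T_X) \longrightarrow \Hom \big( \HH^0(X, K_X), \HH^1(X, \Omega_X^{n-1}) \big), \qquad \mu \longmapsto \theta_\mu, \]
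given by cup product and contraction is injective.
Griffiths' problem is to determine the canonically polarized manifolds for which the period map is immersive, the expectation being that enough positivity of $K_X$ should suffice; see the introduction of~\cite{BC04}.
Ampleness is not enough, as hyperelliptic curves of genus at least three show.
Bauer and Catanese~\cite{BC04} found counterexamples among quotients of the bidisc whose canonical bundle is quasi very ample.

Most positive results in dimension $n \ge 2$ belong to one of two groups:
\begin{itemize}[label=$\circ$, leftmargin=*, itemsep=1ex]
\item One may assume that $X$ is given by a specific construction.
This has been done for hypersurfaces of sufficiently high degree by Green~\cite{Gre85}, for zero sets of sections of vector bundles by Flenner~\cite{Fle86}, and for abelian covers with suitable building data by Pardini~\cite{Par98}.
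\item One may impose conditions on the canonical system.
Examples are the criteria of Ki\u\i\ and of Lieberman--Wilsker--Peters~\cite{Kii78, LWP77}, and the condition of Rizzi--Zucconi~\cite{RZ14} on the quadrics through the canonical image.
\end{itemize}

If $X$ has a large fundamental group, there is another way of making $K_X$ more positive: passing to \'etale covers.
Given a Galois cover $\wX \to X$ with group $\Gamma$, a \emph{tower} is a sequence of quotients $X_j = \Gamma_j \backslash \wX$ by a decreasing sequence of finite index normal subgroups with trivial intersection.
In towers of compact locally Hermitian symmetric spaces of non-compact type, the canonical bundle eventually becomes very ample~\cite{Yeu00} and the bicanonical bundle acquires property $N_p$~\cite{HT13, Sun19}.
As far as we know, the Torelli problem in towers has remained open for their submanifolds.
Note that the $X_j$ have in general many more deformations than $X$, and all of these must be detected.
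The purpose of this article is to solve this problem.
No assumption is made on the codimension, the degree or the normal bundle of the submanifold.

\begin{thm} \label{main1}
Let $\cD$ be a bounded symmetric domain and $\Lambda \subset \Aut(\cD)$ a torsion-free discrete subgroup.
Let $X \subset \Lambda \backslash \cD$ be a compact connected complex submanifold of positive dimension, and let $\wX$ be a component of its preimage in $\cD$.
Then $\wX \to X$ admits a tower, and in every tower $X_j$ satisfies infinitesimal Torelli for $j \gg 0$.
\end{thm}

\begin{thm} \label{main2}
The conclusion of \cref{main1} also holds in the following cases.
\begin{enumerate}
\item\label{main2.1} $X$ is a compact connected complex submanifold of positive dimension in the quotient of a Teichm\"uller space by a torsion-free subgroup of the mapping class group, and $\wX$ is a component of its preimage.
\item\label{main2.2} $X$ is a Kodaira fibration and $\wX$ is its universal cover.
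\end{enumerate}
\end{thm}

\begin{thm} \label{main3}
Let $Y$ be a quotient as in \cref{main1} or \cref{main2}(\ref{main2.1}).
Let $f \colon \cX \to S$ be a smooth projective morphism of smooth connected quasi-projective varieties, with connected fibres of dimension $n \ge 1$.
Assume that:
\begin{enumerate}
\item There is a holomorphic map $\cX \to Y$ that embeds every fibre of $f$.
\item The Kodaira--Spencer map of $f$ is injective at every point of $S$.
\end{enumerate}
Then there is a finite \'etale cover $\gamma \colon \cX' \to \cX$ such that the period map of $R^n (f \circ \gamma)_* \Z$ is an immersion.
\end{thm}

These are consequences of one quantitative statement.
It applies to Galois covers \emph{of bounded type}, which means that $\wX$ is K\"ahler hyperbolic and is a closed submanifold of a bounded pseudoconvex domain (\cref{def bounded}).
The \emph{depth} of a quotient $\Gamma' \backslash \wX$ is the infimum of $\dist(x, \gamma x)$ over all $x \in \wX$ and $1 \ne \gamma \in \Gamma'$.

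\begin{thm} \label{main4}
Let $X$ be a compact K\"ahler manifold and $\wX \to X$ a Galois cover of bounded type, with group $\Gamma$.
Then there are constants $R, c, C > 0$ with the following property.
If $\Gamma' \subset \Gamma$ is a finite index normal subgroup such that $X' = \Gamma' \backslash \wX$ has depth at least $R$, then
\[ c \, \| \mu \| \le \| \theta_\mu \|_\HS \le C \, \| \mu \| \qquad \text{for all $\mu \in \HH^1(X', T_{X'})$.} \]
\end{thm}

\noindent
Here cohomology groups carry the $L^2$ norms of harmonic representatives, and $\HS$ denotes the Hilbert--Schmidt norm.
For the K\"ahler--Einstein metric, $\| \mu \|$ is the Weil--Petersson norm and $\| \theta_\mu \|_\HS$ is the Hodge norm attached to the periods of holomorphic $n$-forms.

\subsection*{Bounded Beltrami differentials}

The central step takes place on $\wX$ and does not involve finite covers.
A bounded $\db$-closed Beltrami differential $\mu$ on $\wX$ defines an operator $\Theta_\mu \colon \cH^{n,0} \to \cH^{n-1,1}$ between spaces of $L^2$ harmonic forms, by contraction followed by orthogonal projection.
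We determine when this operator vanishes.

\begin{thm}[Bounded Torelli theorem] \label{bounded torelli}
Let $\wX \to X$ be a Galois cover of bounded type, and let $\mu$ be a bounded $\db$-closed Beltrami differential on $\wX$.
The following are equivalent:
\begin{enumerate}
\item\label{bt.1} We have $\Theta_\mu = 0$.
\item\label{bt.2} We have $\mu = \db \xi$ for a bounded smooth vector field $\xi$ of type $(1,0)$.
\end{enumerate}
In this case $\xi$ is unique, and $\sup |\xi| \le C \sup |\mu|$ with $C$ independent of $\mu$.
\end{thm}

\noindent
For the unit disc, this is a form of the classical description of infinitesimally trivial Beltrami differentials~\cite{Ahl61}.
In higher dimensions we use Skoda's division theorem, in the role that Koszul complexes play in~\cite{LWP77, Gre85}.

\begin{rem-plain}
The counterexamples mentioned at the beginning have universal covers of bounded type, so the depth assumption in \cref{main4} cannot be dropped.
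Our constant $R$ comes from a compactness argument and is not effective.
We make no claim about covers that are not Galois, nor about Griffiths' problem for canonically polarized manifolds without a cover of bounded type.
\end{rem-plain}

\subsection*{Sketch of proof}

\cref{main4} is proved in four steps.
\begin{enumerate}[label=(\arabic*), leftmargin=*, itemsep=1ex]
\item If $\Theta_\mu = 0$, Gromov's spectral gap gives a unique $L^2$ solution $\sigma(\alpha)$ of $\db \sigma(\alpha) = \mu \ctr \alpha$ for each $\alpha \in \cH^{n,0}$.
By uniqueness, $\sigma$ commutes with bounded holomorphic functions.
Division then shows that $\sigma$ is a tensor, and this tensor is the vector field of \cref{bounded torelli}.
\item We deduce that $\mu \mapsto \Theta_\mu$ cannot vanish on a nonzero $\Gamma$-invariant Hilbert space of bounded harmonic Beltrami differentials.
\item The harmonic projections of deep covers converge to those of $\wX$, and no mass is lost in the limit.
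\item Given a sequence of classes violating \cref{main4}, we form the Gram kernels of their Galois orbits.
By~(3), a limit of these kernels defines a Hilbert space of the kind excluded by~(2).
\end{enumerate}

\section{Preliminaries}

\subsection{Beltrami differentials}

Let $Z$ be a K\"ahler manifold of dimension $n \ge 1$.
A \emph{Beltrami differential} on $Z$ is a smooth section of $E \defn \Lambda^{0,1} \otimes T_Z$.
Contraction is an isomorphism of holomorphic bundles $T_Z \cong \Hom(K_Z, \Omega_Z^{n-1})$.
For an $n$-form $\alpha$, we regard $\mu \ctr \alpha$ as a $(0,1)$-form with values in $\Omega_Z^{n-1}$, that is, as an $(n-1,1)$-form.
If $\xi$ is a vector field and $\alpha$ is holomorphic, then $\db(\xi \ctr \alpha) = (\db \xi) \ctr \alpha$.

We write $\Delta$ for the $\db$-Laplacian and $\cH^{p,q}(Z)$ for the space of $L^2$ harmonic $(p,q)$-forms.
If $Z$ is complete, $\cH^{n,0}(Z)$ is the space of $L^2$ holomorphic $n$-forms.
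If $Z$ is compact, $\theta_\mu(\alpha)$ is the harmonic projection of $\mu \ctr \alpha$.
By~\cite{Gri68}, $\mu \mapsto \theta_\mu$ is a component of the derivative of the period map.

\subsection{Covers of bounded type}

\begin{dfn} \label{def bounded}
A connected Galois cover $\pi \colon \wX \to X$ of a compact K\"ahler manifold of positive dimension is \emph{of bounded type} if:
\begin{enumerate}
\item\label{B1} $\wX$ is biholomorphic to a closed complex submanifold of a bounded pseudoconvex domain $\Omega \subset \C^N$.
\item\label{B2} There is a K\"ahler form $\omega$ on $X$ such that $\pi^* \omega = d\lambda$ for a bounded $1$-form $\lambda$.
\end{enumerate}
\end{dfn}

The deck group is not required to act on $\Omega$.
Condition~(\ref{B1}) implies that $\wX$ is Stein.

\begin{rem} \label{metric}
The norm of a Dolbeault class is the infimum of the norms of its representatives.
Changing the K\"ahler metric on $X$ therefore changes the norms and the depth in \cref{main4} by factors bounded independently of $X'$.
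So it is enough to treat the metric $\omega$ of \cref{def bounded}, and we use this metric from now on.
\end{rem}

\begin{prp} \label{examples}
Let $\Omega = \cD \times \cT_1 \times \dots \times \cT_k$, where $k \ge 0$, $\cD$ is a bounded symmetric domain or a point, and the $\cT_i$ are Teichm\"uller spaces of surfaces of finite type, with mapping class groups $\Mod_i$.
Let
\[ \Lambda \subset \Aut(\cD) \times \Mod_1 \times \dots \times \Mod_k \]
act freely and properly discontinuously on $\Omega$.
Let $X \subset \Lambda \backslash \Omega$ be a compact connected complex submanifold of positive dimension, and $\wX \subset \Omega$ a component of its preimage.
\begin{enumerate}
\item The cover $\wX \to X$ is of bounded type.
\item Finitely generated subgroups of $\Lambda$ are residually finite. In particular, $\wX \to X$ admits a tower.
\end{enumerate}
\end{prp}

\begin{proof}
Each factor of $\Omega$ is a bounded pseudoconvex domain; for $\cT_i$ see~\cite{BE64}.
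Each factor has an invariant K\"ahler form with a bounded primitive: the Bergman form for $\cD$~\cite{Gro91} and McMullen's form for $\cT_i$~\cite[Thm.~1.1]{McM00}.
Restricting the sum of these forms to the closed submanifold $\wX$ proves~(1).

The group $\Aut(\cD)$ is linear, so its finitely generated subgroups are residually finite by Malcev's theorem.
The groups $\Mod_i$ are residually finite~\cite{Grs74}.
A subgroup of $\Lambda$ embeds in the product of its projections, which gives the first part of~(2).
The deck group of $\wX \to X$ is a subgroup of $\Lambda$ and a quotient of $\pi_1(X)$, so it is finitely generated.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} estimates}

\begin{setup} \label{setup}
Let $\wX \to X$ be a Galois cover of bounded type with group $\Gamma$, and set $n = \dim X$.
Write $\cH^{p,q} \defn \cH^{p,q}(\wX)$.
Let $z = (z_1, \dots, z_N)$ be the coordinates of $\C^N$, which are bounded holomorphic functions on $\wX$.
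Let $F \subset \wX$ be a relatively compact measurable fundamental domain for $\Gamma$.
The letter $C$ denotes constants that depend only on these data.
\end{setup}

We need three results from the literature.

\begin{fct}[Gromov~{\cite[Thm.~1.4.A]{Gro91}}] \label{gromov}
In \cref{setup}, we have $\cH^{p,q} = 0$ for $p + q \ne n$.
In every bidegree, the spectrum of $\Delta$ on the orthogonal complement of $\cH^{p,q}$ is bounded below by a positive constant.
\end{fct}

\begin{fct}[H\"ormander, see~\cite{Dem82}] \label{hormander}
Let $Z$ be an $n$-dimensional Stein manifold and $\psi$ a plurisubharmonic function such that $i \partial \db \psi$ dominates a K\"ahler form.
Let $\beta$ be a smooth $\db$-closed $(n,1)$-form with compact support, on which $\psi$ is bounded.
Then $\beta = \db v$ for an $(n,0)$-form $v$ with $\int_Z |v|^2 e^{-\psi} < \infty$.
\end{fct}

\begin{fct}[Skoda~\cite{Sko78}, see also~\cite{Dem82}] \label{skoda}
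Let $Z$ be a connected $n$-dimensional Stein manifold and $g = (g_1, \dots, g_N) \not\equiv 0$ a tuple of holomorphic functions.
Set $k = \min(n, N - 1)$ and let $\varepsilon > 0$.
Every holomorphic $n$-form $\alpha$ with $\int_Z |\alpha|^2 |g|^{-2(k + 1 + \varepsilon)} < \infty$ can be written as $\alpha = \sum_i g_i \alpha_i$, where the $\alpha_i$ are holomorphic $n$-forms with $\int_Z |\alpha_i|^2 |g|^{-2(k + \varepsilon)} < \infty$.
\end{fct}

\noindent
Recall that these integrals of $(n,0)$-forms do not depend on a metric.

We also use interior elliptic estimates.
Fix $r_0 > 0$ smaller than the injectivity radius of $X$.
Let $Z \to X$ be any cover, $y \in Z$ and $B = B(y, r_0)$.
Since $X$ is compact, there are constants independent of $Z$ and $y$ such that
\begin{equation} \label{sup estimate}
|u(y)| \le C \big( \| u \|_{L^2(B)} + \sup\nolimits_B |\db u| \big)
\end{equation}
for all smooth $(n-1,0)$-forms $u$, and $|\nabla^k h(y)| \le C_k \| h \|_{L^2(B)}$ for all harmonic forms or harmonic Beltrami differentials $h$.
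The balls of radius $r_0$ around the points of a fibre of $Z \to X$ are disjoint.
Hence, for each fibre $Z_x$,
\begin{equation} \label{fibre estimate}
\sum_{y \in Z_x} |\nabla^k h(y)|^2 \le C_k^2 \, \| h \|_{L^2(Z)}^2.
\end{equation}

\section{The bounded Torelli theorem}

This section contains the proof of \cref{bounded torelli}.
We work in \cref{setup} and begin with three lemmas.

\begin{lem} \label{solve}
Let $\beta$ be a smooth $\db$-closed $L^2$ form of type $(n-1,1)$ on $\wX$ that is orthogonal to $\cH^{n-1,1}$.
Then there is a unique $L^2$ form $u$ of type $(n-1,0)$ with $\db u = \beta$.
It is smooth and satisfies $\| u \| \le C \| \beta \|$.
\end{lem}

\begin{proof}
By \cref{gromov}, $\beta = \Delta v$ for some $v$ with $\| v \| \le C \| \beta \|$.
The $L^2$ form $\db v$ is harmonic of degree $n + 1$, so it is zero.
Thus $u \defn \db^* v$ satisfies $\db u = \beta$ and $\| u \|^2 = \langle \beta, v \rangle \le C \| \beta \|^2$.
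It is smooth by elliptic regularity.
Two solutions differ by an element of $\cH^{n-1,0} = 0$.
\end{proof}

\begin{lem} \label{peak}
There is a constant $b > 0$ such that for every $y \in \wX$ there is an $\alpha \in \cH^{n,0}$ with $\| \alpha \| = 1$ and $|\alpha(y)| \ge b$.
\end{lem}

\begin{proof}
Let $\alpha_0$ be a holomorphic $n$-form near $y$ with $\alpha_0(y) \ne 0$, and let $\chi$ be a cut-off function equal to $1$ near $y$.
Apply \cref{hormander} to $\beta = \db(\chi \alpha_0)$ and
\[ \psi = |z|^2 + n \log |z - z(y)|^2. \]
The solution $v$ is holomorphic near $y$, and it vanishes at $y$ because $e^{-\psi}$ is not locally integrable there.
Since $\psi$ is bounded above, $v$ is in $L^2$.
So $\chi \alpha_0 - v \in \cH^{n,0}$ does not vanish at $y$.

This shows that the Bergman density $y \mapsto \sup_{\| \alpha \| = 1} |\alpha(y)|^2$ is positive.
It is also continuous and $\Gamma$-invariant, hence bounded away from zero.
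\end{proof}

\begin{lem} \label{division}
If $\alpha \in \cH^{n,0}$ vanishes at $y \in \wX$, then there are $\alpha_1, \dots, \alpha_N \in \cH^{n,0}$ with
\[ \alpha = \sum_{i=1}^N \big( z_i - z_i(y) \big) \, \alpha_i. \]
\end{lem}

\begin{proof}
Set $g = z - z(y)$.
By \cref{peak}, there is an $\alpha_0 \in \cH^{n,0}$ with $\alpha_0(y) \ne 0$.
The $dg_i$ span the cotangent space at $y$.
After subtracting a linear combination of the forms $g_i \alpha_0$, we may therefore assume that $\alpha$ vanishes to order at least two at $y$.

Because $\wX$ is an embedded submanifold of $\C^N$, the function $|g|$ is comparable to $r = \dist(\cdot, y)$ near $y$ and is bounded away from zero outside any neighbourhood of~$y$.
Take $\varepsilon = 1/2$ in \cref{skoda}.
Since $k \le n$, near $y$ we have
\[ |\alpha|^2 \, |g|^{-2k-3} = O(r^{1 - 2n}), \]
which is locally integrable.
Away from $y$, the integral converges since $\alpha \in L^2$.
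We obtain $\alpha = \sum g_i \alpha_i$ with $\int |\alpha_i|^2 |g|^{-2k-1} < \infty$.
As $|g|$ is bounded, the $\alpha_i$ are in $L^2$.
\end{proof}

\begin{proof}[Proof of \cref{bounded torelli}]
``(\ref{bt.2}) $\Rightarrow$ (\ref{bt.1})'':
For $\alpha \in \cH^{n,0}$, both $\xi \ctr \alpha$ and $\db(\xi \ctr \alpha) = \mu \ctr \alpha$ are in $L^2$.
Since $\wX$ is complete, $\mu \ctr \alpha$ is orthogonal to $\cH^{n-1,1}$.

``(\ref{bt.1}) $\Rightarrow$ (\ref{bt.2})'':
For $\alpha \in \cH^{n,0}$, the form $\mu \ctr \alpha$ satisfies the assumptions of \cref{solve}.
Let $\sigma(\alpha)$ be the unique $L^2$ solution of
\[ \db \sigma(\alpha) = \mu \ctr \alpha. \]
It is smooth, depends linearly on $\alpha$, and satisfies $\| \sigma(\alpha) \| \le C \sup |\mu| \cdot \| \alpha \|$.

\begin{clm} \label{tensorial}
If $\alpha(y) = 0$, then $\sigma(\alpha)(y) = 0$.
\end{clm}

\begin{proof}
Let $h$ be a bounded holomorphic function and $\alpha' \in \cH^{n,0}$.
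Then $h \, \sigma(\alpha')$ is in $L^2$ and solves the equation that defines $\sigma(h \alpha')$.
By uniqueness, $\sigma(h \alpha') = h \, \sigma(\alpha')$.
Writing $\alpha$ as in \cref{division}, we get
\[ \sigma(\alpha) = \sum_i \big( z_i - z_i(y) \big) \, \sigma(\alpha_i), \]
and the right-hand side vanishes at $y$.
\end{proof}

Evaluation at $y$ maps $\cH^{n,0}$ onto the fibre of $K_{\wX}$, by \cref{peak}.
\cref{tensorial} now shows that there is a unique tangent vector $\xi(y)$ with $\sigma(\alpha)(y) = \xi(y) \ctr \alpha(y)$ for all $\alpha \in \cH^{n,0}$.
Where $\alpha \ne 0$, the identity $\xi \ctr \alpha = \sigma(\alpha)$ shows that $\xi$ is smooth and that $\db \xi = \mu$.

To bound $\xi(y)$, take $\alpha$ as in \cref{peak}.
We have $\sup |\alpha| \le C$ by~\eqref{fibre estimate}.
Then~\eqref{sup estimate} gives
\[ b \, |\xi(y)| \le C \, |\sigma(\alpha)(y)| \le C \big( \| \sigma(\alpha) \| + \sup |\mu \ctr \alpha| \big) \le C \sup |\mu|. \]

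It remains to prove uniqueness.
The difference of two bounded solutions is a bounded holomorphic vector field.
Its contraction with any $\alpha \in \cH^{n,0}$ lies in $\cH^{n-1,0} = 0$, so it vanishes by \cref{peak}.
\end{proof}

\section{Invariant spaces of harmonic Beltrami differentials}

A single bounded harmonic Beltrami differential on $\wX$ could a priori be $\db$ of a bounded vector field, since integration by parts is not available.
It becomes available once we sum over an orthonormal basis of an invariant Hilbert space.

\begin{prp} \label{no invariant space}
In \cref{setup}, let $V$ be a separable Hilbert space of Beltrami differentials on $\wX$ with the following properties:
\begin{enumerate}
\item Pull-back by $\Gamma$ preserves $V$ and its norm.
\item There is a constant $M$ such that $\sup |\nu| \le M \| \nu \|_V$ for all $\nu \in V$.
\item We have $\db \nu = 0$ and $\db^* \nu = 0$ for all $\nu \in V$.
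\end{enumerate}
If $\Theta_\nu = 0$ for all $\nu \in V$, then $V = 0$.
\end{prp}

\begin{proof}
By \cref{bounded torelli}, each $\nu \in V$ is $\db \xi_\nu$ for a unique bounded vector field $\xi_\nu$, and $\sup |\xi_\nu| \le C M \| \nu \|_V$.
Uniqueness implies that $\nu \mapsto \xi_\nu$ is linear and $\Gamma$-equivariant.

Let $(\nu_k)$ be an orthonormal basis of $V$ and write $\xi_k = \xi_{\nu_k}$.
The evaluation maps $\nu \mapsto \nu(x)$ and $\nu \mapsto \xi_\nu(x)$ are bounded uniformly in $x$ and have finite-dimensional targets.
Hence $\sum_k |\nu_k|^2$ and $\sum_k |\xi_k|^2$ are bounded functions on $\wX$.
For $x \in \wX$ and $\tau \in \Lambda^{0,1}_x$, set
\[ \rho(x) \defn \sum_k |\nu_k(x)|^2 \quad \text{and} \quad L_x(\tau) \defn \sum_k \big\langle \tau \otimes \xi_k(x), \nu_k(x) \big\rangle. \]
Both expressions are independent of the orthonormal basis.
As $\Gamma$ maps orthonormal bases to orthonormal bases, $\rho$ and $L$ are $\Gamma$-invariant.

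Choose a compactly supported smooth function $\chi \ge 0$ with $\sum_{\gamma \in \Gamma} \chi \circ \gamma = 1$.
Since $\db^* \nu_k = 0$, we have
\[ 0 = \int_{\wX} \big\langle \db(\chi \xi_k), \nu_k \big\rangle = \int_{\wX} \chi \, |\nu_k|^2 + \int_{\wX} \big\langle \db \chi \otimes \xi_k, \nu_k \big\rangle. \]
We sum over $k$, using dominated convergence, and then fold the integrals onto $F$.
This yields
\[ \int_F \rho = \int_{\wX} \chi \rho = - \int_{\wX} L(\db \chi) = - \int_F L \Big( \db \sum_{\gamma \in \Gamma} \chi \circ \gamma \Big) = 0. \]
So $\rho = 0$ almost everywhere, and all $\nu_k$ vanish.
\end{proof}

\section{Convergence of harmonic projections}

In \cref{setup}, let $X_j = \Gamma_j \backslash \wX$ be finite Galois covers of $X$ whose depths tend to infinity, and let $d_j$ be their degrees.
Every ball in $\wX$ then embeds in $X_j$ for $j \gg 0$, and we identify it with its image.
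Let $\Pi^{p,q}(x, y)$ and $\Pi_j^{p,q}(x, y)$ be the kernels of the orthogonal projections onto $\cH^{p,q}$ and $\cH^{p,q}(X_j)$.
Objects on $X_j$ will be lifted to $\wX$ without change of notation.

The next proposition is a version of Kazhdan's theorem on Bergman kernels in towers, cf.~\cite{Rho93, Don96, Yeu00}.
We include the argument because we need it for forms of type $(n-1,1)$.

\begin{prp} \label{kernels}
For all $p, q$, the following holds.
\begin{enumerate}
\item We have $\Pi_j^{p,q} \to \Pi^{p,q}$ locally uniformly on $\wX \times \wX$.
\item For $x \in \wX$ and $\varepsilon > 0$, there is an $r > 0$ such that for all $j \gg 0$,
\[ \int_{X_j \setminus B(x, r)} \big| \Pi_j^{p,q}(w, x) \big|^2 \, dw < \varepsilon. \]
\end{enumerate}
\end{prp}

\begin{proof}
By the interior estimates and Bessel's inequality, the kernels $\Pi_j^{p,q}$ and all their derivatives are bounded uniformly in $j$.
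It is therefore enough for~(1) to show that any smooth subsequential limit $\Pi'$ equals $\Pi^{p,q}$.

For a compactly supported form $u$ and $j \gg 0$, we have $0 \le \langle \Pi_j^{p,q} u, u \rangle \le \| u \|^2$.
Hence $\Pi'$ is the kernel of a self-adjoint operator on $L^2(\wX)$ with $0 \le \Pi' \le 1$.
Its image consists of harmonic forms, so $\Pi' \le \Pi^{p,q}$.
Since $\Pi_j^{p,q}$ is invariant under the Galois group of $X_j \to X$, the kernel $\Pi'$ is $\Gamma$-invariant, and along the subsequence
\[ \int_F \tr \Pi'(x, x) = \lim_j \frac{h^{p,q}(X_j)}{d_j}. \]

If $p + q \ne n$, then $\Pi^{p,q} = 0$ by \cref{gromov}.
Thus $\Pi' = 0$, and $h^{p,q}(X_j) / d_j \to 0$.
Now let $p + q = n$.
From $\chi(X_j, \Omega^p) = d_j \, \chi(X, \Omega^p)$ and the previous case, we get
\[ \lim_j \frac{h^{p,q}(X_j)}{d_j} = (-1)^q \chi(X, \Omega^p) = \int_F \tr \Pi^{p,q}(x, x). \]
The second equality is Atiyah's $L^2$ index theorem~\cite{Ati76}, which identifies $\chi(X, \Omega^p)$ with $\sum_i (-1)^i \int_F \tr \Pi^{p,i}(x, x)$, combined with \cref{gromov}.
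So the smooth positive semidefinite kernel $\Pi^{p,q} - \Pi'$ has trace zero along the diagonal, and it vanishes.

For~(2), the reproducing property and~(1) give
\[ \int_{X_j} \big| \Pi_j^{p,q}(w, x) \big|^2 dw = \tr \Pi_j^{p,q}(x, x) \longrightarrow \tr \Pi^{p,q}(x, x) = \int_{\wX} \big| \Pi^{p,q}(w, x) \big|^2 dw. \]
Choose $r$ such that $\wX \setminus B(x, r)$ contributes less than $\varepsilon$ to the last integral, and apply~(1) on $B(x, r)$.
\end{proof}

\section{Proof of \texorpdfstring{\cref{main4}}{Theorem 1.4}}

We start with the upper bound.
Let $\mu$ be harmonic on $X'$ and let $(\alpha_i)$ be an orthonormal basis of $\HH^0(X', K_{X'})$.
The function $\sum_i |\alpha_i|^2$ is bounded independently of $X'$ by~\eqref{fibre estimate}.
Therefore
\[ \| \theta_\mu \|_\HS^2 \le \sum_i \| \mu \ctr \alpha_i \|^2 \le C \| \mu \|^2. \]

Suppose that the lower bound fails for every choice of $R$ and $c$.
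Then there are finite Galois covers $X_j = \Gamma_j \backslash \wX$ whose depths tend to infinity, and harmonic Beltrami differentials $\mu_j$ on $X_j$, such that
\[ \| \mu_j \|_{L^2(X_j)} = 1 \quad \text{and} \quad \| \theta_j \|_\HS \longrightarrow 0, \qquad \text{where $\theta_j \defn \theta_{\mu_j}$.} \]
Let $G_j = \Gamma / \Gamma_j$.
Define the Gram kernel of the orbit of $\mu_j$ by
\[ \kappa_j(w, w') \defn \sum_{g \in G_j} \big\langle \, \cdot \, , (g^* \mu_j)(w') \big\rangle \, (g^* \mu_j)(w) \; \in \Hom(E_{w'}, E_w). \]

\begin{clm} \label{limit space}
After passing to a subsequence, $\kappa_j$ converges locally uniformly on $\wX \times \wX$ to the reproducing kernel $\kappa$ of a nonzero Hilbert space $V$ that has the three properties listed in \cref{no invariant space}.
\end{clm}

\begin{proof}
By~\eqref{fibre estimate} and the Cauchy--Schwarz inequality, the $\kappa_j$ and all their derivatives are bounded on $\wX \times \wX$, uniformly in $j$.
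So a subsequence converges smoothly on compact sets to a bounded kernel $\kappa$.
Each $\kappa_j$ is positive semidefinite, invariant under the diagonal action of $\Gamma$, and annihilated by $\db$ and $\db^*$ in the first variable.
These properties pass to $\kappa$.
Moreover,
\[ \int_F \tr \kappa_j(w, w) = \| \mu_j \|_{L^2(X_j)}^2 = 1, \]
so $\kappa \ne 0$.

Let $V$ be the Hilbert space of sections of $E$ with reproducing kernel $\kappa$.
It is the completion of the span of the sections $\kappa(\cdot, w') e$, and it is separable because $\kappa$ is continuous.
The invariance of $\kappa$ gives the first property, and its boundedness gives the second.
In particular, every $\nu \in V$ is a uniform limit of sections annihilated by $\db$ and $\db^*$.
Hence $\db \nu = 0$ and $\db^* \nu = 0$ as distributions, and $\nu$ is smooth by elliptic regularity.
\end{proof}

\begin{clm} \label{limit vanishes}
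We have $\Theta_\nu = 0$ for all $\nu \in V$.
\end{clm}

\begin{proof}
Fix points $x, y \in \wX$ and unit vectors $e \in \Lambda^{n,0}_y$, $e' \in \Lambda^{n-1,1}_x$.
Consider the harmonic forms
\[ \alpha_j \defn \Pi_j^{n,0}(\cdot, y) \, e \quad \text{and} \quad \eta_j \defn \Pi_j^{n-1,1}(\cdot, x) \, e' \]
on $X_j$.
Their $L^2$ norms are bounded uniformly in $j$.
Define $\alpha \in \cH^{n,0}$ and $\eta \in \cH^{n-1,1}$ by the same formulas with $\Pi$ in place of $\Pi_j$.
We will compute the limit of
\[ A_j \defn \sum_{g \in G_j} \Big| \int_{X_j} \big\langle (g^* \mu_j) \ctr \alpha_j, \eta_j \big\rangle \Big|^2 \]
in two ways.

First, since $g_* \eta_j$ is harmonic, the $g$-th integral equals $\langle \theta_j(g_* \alpha_j), g_* \eta_j \rangle$.
Let $(h_i)$ be an orthonormal basis of $\cH^{n-1,1}(X_j)$.
The form $g_* \alpha_j$ represents evaluation at $gy$ against the unit vector $g_* e$.
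Using~\eqref{fibre estimate}, we obtain
\begin{align*}
A_j & \le C \sum_g \| \theta_j(g_* \alpha_j) \|^2 = C \sum_i \sum_g \big| \langle g_* \alpha_j, \theta_j^* h_i \rangle \big|^2 \\
& \le C \sum_i \sum_g \big| (\theta_j^* h_i)(gy) \big|^2 \le C \sum_i \| \theta_j^* h_i \|^2 = C \, \| \theta_j \|_\HS^2.
\end{align*}
Thus $A_j \to 0$.

Second, let $\phi_j$ be the section of $E$ over $X_j$ characterized by the pointwise identity $\langle \nu, \phi_j \rangle = \langle \nu \ctr \alpha_j, \eta_j \rangle$ for all $\nu \in E$.
Define $\phi$ on $\wX$ in the same way from $\alpha$ and $\eta$.
Then $|\phi_j| \le C |\alpha_j| |\eta_j|$, so the $\phi_j$ are bounded in $L^1(X_j)$, and likewise $\phi \in L^1(\wX)$.
By \cref{kernels} and the Cauchy--Schwarz inequality, $\phi_j \to \phi$ locally uniformly and
\[ \lim_{r \to \infty} \limsup_{j \to \infty} \int_{X_j \setminus B(x, r)} |\phi_j| = 0. \]
The kernels $\kappa_j$ are uniformly bounded and converge locally uniformly.
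Consequently
\[ A_j = \iint_{X_j \times X_j} \big\langle \kappa_j(w, w') \phi_j(w'), \phi_j(w) \big\rangle \longrightarrow \iint_{\wX \times \wX} \big\langle \kappa(w, w') \phi(w'), \phi(w) \big\rangle. \]
Expand $\kappa$ in an orthonormal basis $(\nu_k)$ of $V$.
Since $\sum_k |\nu_k|^2$ is bounded, dominated convergence shows that the last integral equals
\[ \sum_k \Big| \int_{\wX} \langle \nu_k, \phi \rangle \Big|^2 = \sum_k \big| \langle \Theta_{\nu_k} \alpha, \eta \rangle \big|^2. \]

Comparing the two computations, we find that $\langle \Theta_{\nu_k} \alpha, \eta \rangle = 0$ for all $k$.
As $x, y, e, e'$ vary, the forms $\alpha$ and $\eta$ span dense subspaces of $\cH^{n,0}$ and $\cH^{n-1,1}$.
So $\Theta_{\nu_k} = 0$ for all $k$.
The claim follows, because the operator norm of $\Theta_\nu$ is at most $C \sup |\nu|$, and hence depends continuously on $\nu \in V$.
\end{proof}

\cref{limit space,limit vanishes} contradict \cref{no invariant space}.
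This proves \cref{main4}. \qed

\section{Proof of \texorpdfstring{\cref{main1}, \cref{main2} and \cref{main3}}{Theorems 1.1, 1.2 and 1.3}}

We first observe that the depth tends to infinity in any tower.
Indeed, $\Gamma$ acts properly and cocompactly, so the elements that move some point by at most $R$ form finitely many conjugacy classes.
The normal subgroups $\Gamma_j$ eventually avoid the nontrivial ones among these.

\begin{proof}[Proof of \cref{main1}]
By \cref{examples}, the cover $\wX \to X$ is of bounded type and admits a tower.
\cref{main4} then shows that $\mu \mapsto \theta_\mu$ is injective on $\HH^1(X_j, T_{X_j})$ for $j \gg 0$.
\end{proof}

\begin{proof}[Proof of \cref{main2}]
Case~(\ref{main2.1}) follows from \cref{examples} and \cref{main4} in the same way.

In case~(\ref{main2.2}), there is a holomorphic submersion $X \to B$ whose base and fibres are compact curves of genus at least two.
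Let $g$ be the genus of the fibres.
The universal cover $\mathbb D$ of $B$ has a classifying map to $\cT_g$.
By Bers' isomorphism theorem~\cite{Ber73}, the forgetful map $\cT_{g,1} \to \cT_g$ is the fibrewise universal cover of the universal curve.
Hence
\[ \wX \cong \mathbb D \times_{\cT_g} \cT_{g,1} \subset \mathbb D \times \cT_{g,1} \]
is a closed submanifold.
This embedding is equivariant for the natural homomorphism $\pi_1(X) \to \pi_1(B) \times \Mod_{g,1}$, which is injective by the Birman exact sequence.
Its image $\Lambda$ acts properly discontinuously on $\mathbb D \times \cT_{g,1}$.
The action is free: an element with a fixed point maps trivially to $\pi_1(B)$, so it lies in the fundamental group of the fibre, which acts freely on $\cT_{g,1}$.
Thus \cref{examples} applies, and we conclude by \cref{main4}.
\end{proof}

\begin{proof}[Proof of \cref{main3}]
Write $Y = \Lambda \backslash \Omega$.
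The image $\Lambda_0$ of $\pi_1(\cX) \to \Lambda$ is finitely generated, hence residually finite by \cref{examples}.
Choose a decreasing sequence of finite index normal subgroups $\Lambda_j \subset \Lambda_0$ with trivial intersection.
The corresponding covers $\cX_j \to \cX$ are algebraic by the Riemann existence theorem, and the maps $f_j \colon \cX_j \to S$ are smooth and projective.
Let $S_j \subset S$ be the locus where the morphism of algebraic vector bundles
\[ T_S \longrightarrow \mathscr{H}\!om \big( f_{j*} \Omega^n_{\cX_j / S}, \; R^1 f_{j*} \Omega^{n-1}_{\cX_j / S} \big), \]
given by cup product with the Kodaira--Spencer class, is not injective on fibres.
It is Zariski closed.
Pull-back along a finite \'etale cover is injective on coherent cohomology and compatible with cup products, so $S_{j+1} \subset S_j$.

Fix $s \in S$, and let $\Gamma \subset \Lambda_0$ be the image of $\pi_1(X_s)$.
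The components of $f_j^{-1}(s)$ are isomorphic to the members of the tower over $X_s$ defined by the subgroups $\Gamma \cap \Lambda_j$.
They satisfy infinitesimal Torelli for $j \gg 0$, by \cref{main1,main2}.
The Kodaira--Spencer map of $f_j$ at $s$ is the pull-back of that of $f$, hence injective.
It follows that $s \notin S_j$ for $j \gg 0$.

The $S_j$ thus form a decreasing sequence of Zariski closed sets with empty intersection.
Since $S$ is noetherian, some $S_j$ is empty, and we may take $\cX' = \cX_j$.
\end{proof}

\end{document}
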